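\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theoremexample}{Theorem \ref{thm:example}}
\newtheorem*{theoremsmall}{Theorem \ref{thm:small}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Finiteness of monic characters does not detect fibering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Morifuji conjectured that the $\SL_2\C$ character variety of a nonfibered knot in $S^3$ has a curve component on which the twisted Alexander polynomial is monic only finitely often. We disprove this. Specifically, we give a nonfibered knot for which the polynomial is monic of full degree at every point of the unique curve of irreducible characters, and at infinitely many points of every other component containing an irreducible character. We also show that the components of $\SL_n\C$ character varieties with $n$ and the dimension both bounded detect neither fibering nor genus.
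\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ with group $G_K$ and genus $g(K)$. Each nonabelian representation $\rho\colon G_K\to \SL_2\C$ has a twisted Alexander polynomial $\Delta_{K,\rho}\in\C[t^{\pm1}]$, which depends only on the character of $\rho$. The character is \emph{monic} if the top coefficient of $\Delta_{K,\rho}$ is $1$. When $K$ is fibered, every such character is monic and the polynomial has degree $4g(K)-2$ \cite{GKM}. Friedl and Vidussi \cite{FV} proved that the analogous conditions characterize fibered knots once all representations with finite image are allowed.

The appeal of $\SL_2\C$ is that its characters form a single algebraic set, on which the coefficients of $\Delta_{K,\rho}$ are regular functions. Write $X^{\irr}(K)$ for the closure of the set of irreducible characters. If a curve component of $X^{\irr}(K)$ has one character that is not monic, then it has only finitely many that are \cite{DFJ}. The following statement would turn this into a criterion for fibering.

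\begin{conjecture}[\cite{KM12,KKM}]\label{conj:KM}
If $K$ is not fibered, then some curve component of $X^{\irr}(K)$ contains only finitely many monic characters.
\end{conjecture}

\noindent
The conjecture holds for 2-bridge knots \cite{KM12} and for knots whose Alexander polynomial is nonmonic and has a simple root \cite{KKM}. The computations of \cite{DFJ} confirm it for hyperbolic knots with at most 15 crossings. Kim and Morifuji have recently given explicit bounds on the number of monic characters on such a curve \cite{KM26}.

The closest earlier result in the other direction is due to Boden and Curtis \cite{BC}. While studying the $\SL_2\C$ Casson invariant, they found untwisted Whitehead doubles for which $X^{\irr}$ has no curve component at all. For those knots Conjecture~\ref{conj:KM} fails for lack of curves, which says nothing about monic characters. One could hope to avoid this by considering only knots that do have a curve component, or by allowing components of any dimension, or by counting only characters whose polynomial also has degree $4g(K)-2$. We show that the conjecture is false even after making all three changes at once.

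\begin{theoremexample}
There is a nonfibered knot $K\subset S^3$ of genus one with the following properties.
\begin{enumerate}
\item[(a)] $X^{\irr}(K)$ has exactly one curve component, and every character on it is monic of degree $4g(K)-2$.
\item[(b)] Every other component of $X^{\irr}(K)$ has dimension three and contains infinitely many characters that are monic of degree $4g(K)-2$.
\end{enumerate}
\end{theoremexample}

\noindent
The knot is a once-twisted Whitehead double of an untwisted Whitehead double of the trefoil. Most of the work is in part (b). On the three-dimensional components the top coefficient is a nonconstant function, but a nonconstant function on an affine variety may well omit the value $1$. We find that this one is divisible by $4$, and use that to locate the monic characters $2$-adically close to an ideal point.

\subsection{Components of small dimension}
Part (a) is a general phenomenon, and it persists in higher rank. Let $X_n(K)$ be the $\SL_n\C$ character variety of $K$, and let $X_n^{\irr}(K)$ be the closure of the irreducible characters.

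\begin{theoremsmall}
Let $J$ be a nontrivial fibered knot, and fix integers $g\geq g(J)$ and $N\geq2$. There is a nonfibered knot $K$ of genus $g$ and an epimorphism $G_K\to G_J$ such that, for every $2\leq n\leq N$:
\begin{enumerate}
\item[(a)] Pullback identifies $X_n(J)$ with an open and closed subset of $X_n(K)$ and preserves twisted Alexander polynomials.
\item[(b)] Every component of $X_n^{\irr}(K)$ outside $X_n(J)$ has dimension greater than $N$.
\end{enumerate}
\end{theoremsmall}

\noindent
With $g=g(J)$, we get counterexamples to Conjecture~\ref{conj:KM} in every genus, and they are indistinguishable from $J$ on all curve components. With $g>g(J)$, we get knots whose curve components all underestimate the genus by any prescribed amount. This answers negatively the parallel question about genus considered in \cite{KKM}. Satellites with winding number zero are a familiar source of nonfibered knots with the Alexander invariants of a fibered one; see for instance \cite{Cha}. The point here is to control all the new characters.

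\subsection{Remaining questions}
Our examples are satellites, so we do not decide Conjecture~\ref{conj:KM} for hyperbolic knots. Nor do we decide the weaker conjecture, recorded in \cite{KM26}, that every nonfibered knot has at least one nonmonic character. The knot of Theorem~\ref{thm:example} does have such characters; see Remark~\ref{rem:nonmonic}.

\subsection{Outline of contents}
Section~\ref{sec:background} fixes notation. In Section~\ref{sec:small} we compare a satellite with its pattern by a twisted homology equivalence, and prove Theorem~\ref{thm:small}. Section~\ref{sec:doubles} solves the matrix equation that governs representations of a Whitehead double. We apply this twice in Section~\ref{sec:example} to prove Theorem~\ref{thm:example}.

\section{Background}\label{sec:background}

We write $E_K$ for the exterior of $K$. ``Component'' means irreducible component unless we say otherwise.

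\subsection{Character varieties}
Let $R_n(K)=\mathrm{Hom}(G_K,\SL_n\C)$, and let $X_n(K)$ be its algebraic quotient by conjugation. We omit $n$ when $n=2$. The fiber over an irreducible character is a single conjugacy class, of dimension $n^2-1$. The quotient map takes disjoint closed invariant sets to disjoint closed sets. See \cite{CS,LM} for these facts.

\subsection{Twisted Alexander polynomials}
Take a presentation of $G_K$ with generators $x_1,\dots,x_k$ and $k-1$ relators. Given $\rho\in R_n(K)$, let $\Phi$ be the tensor product of $\rho$ with the abelianization $G_K\to\langle t\rangle$. Let $F_j$ be the matrix of Fox derivatives with the column of $x_j$ removed. Following Wada \cite{Wada}, set
\begin{equation}\label{eq:wada}
\Delta_{K,\rho}(t)=\frac{\det\Phi(F_j)}{\det\Phi(x_j-1)},
\end{equation}
using any $j$ for which the denominator is nonzero. This is well defined up to $\pm t^i$, and up to $t^{2i}$ when $n=2$. It is the Reidemeister torsion of $E_K$ with coefficients in $\C(t)^n$ twisted by $\Phi$, and it is zero exactly when that complex is not acyclic \cite{Kitano}.

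\subsection{Whitehead doubles}
Let $Y$ be the exterior of the Whitehead link, and put
\[
W(a,b)=aba^{-1}b^{-1}a^{-1}bab^{-1}.
\]
The standard 2-bridge presentation is $\pi_1Y=\langle a,b\mid [W(a,b),b]\rangle$. Here $a$ and $b$ are meridians of the two components, and the corresponding longitudes are $W(b,a)$ and $W(a,b)$.

Let $C$ be a knot with meridian $\mu$ and longitude $\lambda$, oriented arbitrarily, and let $e\in\Z$. Glue $Y$ to $E_C$ so that $W(a,b)=\mu$ and $b=\lambda\mu^e$. Filling along $a$ turns $Y$ into a solid torus with meridian $W(a,b)$, so the union is the exterior of a knot $D_e(C)$ in $S^3$. It is a Whitehead double of $C$ or of its mirror image; the distinction plays no role for us. Its group is
\begin{equation}\label{eq:double}
G_{D_e(C)}=\bigl\langle G_C,\,a \bigm| W(a,\lambda\mu^e)=\mu\bigr\rangle,
\end{equation}
with meridian $a$ and longitude $W(\lambda\mu^e,a)$. The untwisted double $D_0(C)$ has Alexander polynomial $1$.

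If $C$ is nontrivial, then $D_e(C)$ has genus one and $G_C$ embeds in its commutator subgroup. That subgroup therefore contains $\Z^2$ and is not free, so $D_e(C)$ is not fibered.

\section{Satellites and their small components}\label{sec:small}

Let $D$ be a knot with Alexander polynomial $1$. We call $K$ a \emph{$D$-modification} of $J$ if $E_K$ is obtained from $E_J$ by replacing finitely many disjoint solid tori with copies of $E_D$, with the longitude of $D$ taking the place of the meridian of each solid torus. Collapsing these copies back to solid tori gives a map $f\colon E_K\to E_J$. By van Kampen's theorem, $f_*$ is onto, and a representation of $G_K$ factors through $G_J$ exactly when it is abelian on each copy of $G_D$.

\begin{proposition}\label{prop:collapse}
If $K$ is a $D$-modification of $J$, then $R_n(J)$ is open and closed in $R_n(K)$, and $X_n(J)$ is open and closed in $X_n(K)$. Moreover, $\Delta_{K,\rho\circ f_*}=\Delta_{J,\rho}$ for every $\rho\in R_n(J)$.
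\end{proposition}

\begin{proof}
The abelian representations form a closed copy of $\SL_n\C$ in $R_n(D)$. At any one of them, a cocycle with adjoint coefficients restricts to a homomorphism on $[G_D,G_D]$. This group is perfect, so the cocycle factors through $\Z$. Hence the Zariski tangent space of $R_n(D)$ has dimension at most $n^2-1$ there, and the abelian representations form an open set. This proves the claim for $R_n$, and the claim for $X_n$ follows.

The collapse $E_D\to S^1\times D^2$ is a homeomorphism on the boundary, and it induces an isomorphism on the homology of infinite cyclic covers. Its mapping cone is thus an acyclic based complex over $\Z[z^{\pm1}]$, with torsion in $K_1(\Z[z^{\pm1}])=\{\pm z^i\}$. Each copy of $E_D$ contributes a complex induced from this one to the mapping cone of $f$ over $\Z G_J$, and elsewhere $f$ is the identity. So $f$ is a $\Z G_J$-homology equivalence whose torsion has the form $\pm\gamma$ with $\gamma\in G_J$. The two twisted complexes are therefore acyclic together, and their torsions differ by $\det\Phi(\pm\gamma)$. This lies within the indeterminacy of \eqref{eq:wada}.
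\end{proof}

The remaining characters can be deformed by bending along tori, a standard construction \cite{JM} that was applied to Whitehead doubles in \cite{BC}. Let $C_0$ be the trefoil and set $C_i=D_0(C_{i-1})$.

\begin{lemma}\label{lem:bend}
Let $K$ be a $C_k$-modification of $J$, where $k\geq1$. Then every component of $X_n^{\irr}(K)$ outside $X_n(J)$ has dimension at least $k-n^2+1$.
\end{lemma}

\begin{proof}
Choose an irreducible $\rho\notin R_n(J)$ whose character lies on the given component and on no other. Fix a copy of $G_{C_k}$ on which $\rho$ is nonabelian. Within it, let $P_i=\langle\mu_i,\lambda_i\rangle$ be the peripheral subgroup of $C_i$. For $1\leq i\leq k$, let $V_i=\langle\mu_i,\lambda_{i-1}\rangle$ be the group of the $i$th copy of $Y$; it contains $P_{i-1}$ and $P_i$.

We claim that each $\rho(V_i)$ is nonabelian. Otherwise $\rho$ kills both $\mu_{i-1}=W(\mu_i,\lambda_{i-1})$ and $\lambda_i=W(\lambda_{i-1},\mu_i)$. As $\mu_{i-1}$ normally generates $G_{C_{i-1}}$, the group $\rho(G_{C_i})$ is then cyclic. So is $\rho(V_{i+1})$ if $i<k$. By induction $\rho(G_{C_k})$ is cyclic, a contradiction.

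Let $Z_i\supset Z_i'$ be the centralizers of $\rho(P_i)$ and $\rho(V_i)$ in $\GL_n\C$. Each is an open subset of a linear space of matrices. By the claim, $\rho(\mu_i)$ lies in $Z_i$ but not in $Z_i'$, so $\dim Z_i'<\dim Z_i$.

For $z\in Z_1\times\dots\times Z_k$, put $c_i=z_kz_{k-1}\cdots z_i$. Define $\rho_z$ by conjugating $\rho$ by $c_i$ on $V_i$ and by $c_1$ on $G_{C_0}$, and leaving it unchanged outside this copy of $E_{C_k}$. These prescriptions agree on each $P_i$, so $\rho_z\in R_n(K)$. The representation $\rho_z$ determines every coset $c_iZ_i'$, so the fibers of $z\mapsto\rho_z$ have dimension at most $\sum\dim Z_i'$. Thus the $\rho_z$ form an irreducible family of dimension at least $k$ that contains $\rho$. Their characters lie on the given component and fill out a set of dimension at least $k-(n^2-1)$.
\end{proof}

\begin{theorem}\label{thm:small}
Let $J$ be a nontrivial fibered knot, and fix integers $g\geq g(J)$ and $N\geq2$. There is a nonfibered knot $K$ of genus $g$ and an epimorphism $G_K\to G_J$ such that, for every $2\leq n\leq N$:
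\begin{enumerate}
\item[(a)] Pullback identifies $X_n(J)$ with an open and closed subset of $X_n(K)$ and preserves twisted Alexander polynomials.
\item[(b)] Every component of $X_n^{\irr}(K)$ outside $X_n(J)$ has dimension greater than $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be the fiber of $J$. A regular neighborhood of $S$ and its complement form a Heegaard splitting of $S^3$, which is standard by \cite{Waldhausen}. So the complement contains a homotopically essential curve $\eta$ that is unknotted in $S^3$. Since $S$ is a fiber, $\eta$ is also essential in $E_J$.

Take $D=C_k$ with $k=N^2+N$. Replace a neighborhood of $\eta$ by $E_D$, interchanging meridian and longitude. The ambient manifold is still $S^3$, and $J$ becomes a knot $K_0$. The surface $S$ survives, and the Alexander polynomial is unchanged, so $g(K_0)=g(J)$.

The torus around $\eta$ is incompressible in the exterior of $J\cup\eta$, since a compressing disc would have longitudinal boundary and make $\eta$ trivial in $G_J$. Hence $G_D$ embeds in $G_{K_0}$. Its image lies in the commutator subgroup because $E_D$ misses $S$, so $K_0$ is not fibered.

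Let $K$ be the connected sum of $K_0$ with $g-g(J)$ copies of $D$. It has genus $g$, and it is not fibered because its commutator subgroup still contains $G_D$. Summing with $D$ is a $D$-modification along a meridian, so $K$ is a $D$-modification of $J$. Now (a)follows from Proposition~\ref{prop:collapse}, and (b) from Lemma~\ref{lem:bend}.
\end{proof}

\section{Representations of doubles}\label{sec:doubles}

By \eqref{eq:double}, extending an $\SL_2\C$-representation from a knot to its double amounts to solving
\begin{equation}\label{eq:W}
W(A,B)=M
\end{equation}
for $A$, where $B$ and $M$ are given commuting matrices. If $M\neq I$, no solution $A$ can commute with $B$; in particular, $B$ must be noncentral.

\subsection{Solving the equation}
Write $A=\left(\begin{smallmatrix}p&u\\ v&s\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:solve}
If $M\neq I$, then the solutions of \eqref{eq:W} form a set of dimension at most one. Suppose further that $B=\diag(\ell,\ell^{-1})$ with $\ell^2\neq1$, and that $M=\diag(m,m^{-1})$. Then there are no solutions if $1+m\ell^2=0$. Otherwise $A\in\SL_2\C$ is a solution exactly when
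\begin{equation}\label{eq:s}
p=ms\qquad\text{and}\qquad s^2=\frac{m\ell^4-1}{m(\ell^2-1)(1+m\ell^2)}.
\end{equation}
In that case $uv\neq0$, and
\begin{equation}\label{eq:trace}
(\tr A)^2=\frac{(m+1)^2(m\ell^4-1)}{m(\ell^2-1)(1+m\ell^2)}.
\end{equation}
\end{lemma}

\begin{proof}
Rewrite \eqref{eq:W} as $ABA^{-1}=MB\,(A^{-1}B^{-1}A)\,B$. In the diagonal case, with $\delta=\ell-\ell^{-1}$, this reads
\[
\begin{pmatrix}\ell^{-1}+ps\delta&-pu\delta\\ vs\delta&\ell-ps\delta\end{pmatrix}
=
\begin{pmatrix}m\ell^2(\ell-ps\delta)&-mus\delta\\ m^{-1}pv\delta&m^{-1}\ell^{-2}(\ell^{-1}+ps\delta)\end{pmatrix}.
\]
A solution is not diagonal, so the off-diagonal entries force $p=ms$. Each diagonal entry then gives
\[
ms^2(\ell^2-1)(1+m\ell^2)=m\ell^4-1.
\]
If $1+m\ell^2=0$, this forces $m=1$, which is excluded. Otherwise we obtain \eqref{eq:s}, and \eqref{eq:trace} follows. The determinant condition becomes
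\[
uv=ms^2-1=\frac{\ell^2(m-1)}{(\ell^2-1)(1+m\ell^2)}\neq0,
\]
so the solutions form a curve.

It remains to bound the dimension when $B$ is parabolic. The sign of $B$ does not affect $W(A,B)$, so we may assume $B=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $M=\epsilon\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ with $\epsilon=\pm1$. The equation is now
\[
\begin{pmatrix}1-pv&p^2\\-v^2&1+pv\end{pmatrix}
=\epsilon\begin{pmatrix}1&k+1\\0&1\end{pmatrix}
\begin{pmatrix}1-vs&-s^2\\v^2&1+vs\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
If $v=0$, then $\epsilon=1$ and $p^2+p^{-2}=k+2$, so only $u$ can vary continuously. If $v\neq0$, then $\epsilon=-1$, and the diagonal entries give
\[
v(p+s)=2+(k+1)v^2=-2-v^2.
\]
Hence $(k+2)v^2=-4$. There are then finitely many choices for $v$ and $p+s$, and $u$ is determined by $p$.
\end{proof}

Call a commuting pair $(B,M)$ \emph{regular} if it is conjugate to a diagonal pair with
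\[
\ell^2\neq1,\qquad m^2\neq1,\qquad m\ell^2\neq-1,\qquad m\ell^4\neq1.
\]
This is a Zariski open condition on the traces of $B$, $M$, $MB^2$ and $MB^4$. For a regular pair, the solutions of \eqref{eq:W} form two copies of $\C^*$, indexed by the sign of $s$ and parameterized by $u$. An eigenbasis and a square root in \eqref{eq:s} can locally be chosen holomorphically. So over a holomorphic family of regular pairs, the solutions form a locally trivial bundle.

\subsection{A lower bound on dimension}
The next lemma will rule out components of the representation variety that lie entirely over nonregular pairs. It rests on the familiar fact that the nonabelian representations of a 2-bridge link group are cut out by one equation.

\begin{lemma}\label{lem:dim}
Let $\rho\in R(D_e(C))$ satisfy $\rho(\mu)\neq I$. If every component of $R(C)$ through $\rho|_{G_C}$ has dimension at least $d$, then every component of $R(D_e(C))$ through $\rho$ has dimension at least $d+1$.
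\end{lemma}

\begin{proof}
For $P,Q\in\SL_2\C$ we have $PQP=\tr(PQ)P-Q^{-1}$ and $Q^{-1}=\tr(Q)I-Q$. Applying these repeatedly to the palindrome
\[
W(A,B)B=ABA^{-1}B^{-1}A^{-1}BA
\]
gives $W(A,B)B=\alpha I+\beta A+\gamma B$, where $\alpha,\beta,\gamma$ are polynomials in the entries of $A$ and $B$. So if $A$ and $B$ do not commute, then $W(A,B)$ commutes with $B$ exactly when $\beta=0$.

Regard $R(D_e(C))$ as the subset of $R(C)\times\SL_2\C$ defined by \eqref{eq:W}. Near $\rho$, the matrices $A$ and $B$ do not commute. Choose a linear functional $\xi$ on $2\times2$ matrices that vanishes on $I$ but not on the value of $B$ at $\rho$. We claim that, near $\rho$, equation \eqref{eq:W} is equivalent to
\[
\beta=0\qquad\text{and}\qquad\xi\bigl(W(A,B)M^{-1}\bigr)=0.
\]
It implies both, since $M$ commutes with $B$. Conversely, if $\beta=0$, then $W(A,B)M^{-1}$ commutes with $B$ and so lies in the span of $I$ and $B$. The second equation makes it $\pm I$, and the sign is $+$ near $\rho$. Two equations lower the dimension by at most two, so the lemma follows.
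\end{proof}

\subsection{The Fox derivative}
Let $\omega(A,B;t)$ be the determinant of the matrix obtained from
\[
\frac{\partial W}{\partial a}=(1-aba^{-1})+aba^{-1}b^{-1}a^{-1}(b-1)
\]
by substituting $tA$ for $a$ and $B$ for $b$.

\begin{lemma}\label{lem:fox}
We have $\omega(A,B;t)=(2-\tr B)(1+t^{-2})+c\,t^{-1}$ for some $c\in\C$. For a solution of \eqref{eq:W} as in \eqref{eq:s},
\[
\omega(A,B;1)=\frac{2(\ell-1)}{\ell}\bigl(s(m\ell-1)-(\ell-1)\bigr).
\]
\end{lemma}

\begin{proof}
The matrix is $P+t^{-1}Q$, where
\[
P=I-ABA^{-1}\qquad\text{and}\qquad Q=ABA^{-1}B^{-1}A^{-1}(B-I).
\]
Both have determinant $2-\tr B$. This gives the first claim, with $c=\tr(\operatorname{adj}(P)Q)$. Since $\operatorname{adj}(P)=I-AB^{-1}A^{-1}$, we have
\[
c=\tr\bigl((ABA^{-1}-I)B^{-1}A^{-1}(B-I)\bigr).
\]
Equation \eqref{eq:W} says that $ABA^{-1}B^{-1}A^{-1}=MBA^{-1}B^{-1}$, and so
\[
c=\tr\bigl(A^{-1}(I-B^{-1})(MB-I)\bigr).
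\]
The diagonal entries of $A^{-1}$ are $s$ and $ms$, and each contributes $s(\ell-1)(m\ell-1)/\ell$ to this trace. Adding $2(2-\tr B)=-2(\ell-1)^2/\ell$ gives the formula.
\end{proof}

\section{An example}\label{sec:example}

Let $T$ be the trefoil, and put $D=D_0(T)$ and $K=D_1(D)$. By Section~\ref{sec:background}, the knot $K$ has genus one and is not fibered. We will show:

\begin{theorem}\label{thm:example}
There is a nonfibered knot $K\subset S^3$ of genus one with the following properties.
\begin{enumerate}
\item[(a)] $X^{\irr}(K)$ has exactly one curve component, and every character on it is monic of degree $4g(K)-2$.
\item[(b)] Every other component of $X^{\irr}(K)$ has dimension three and contains infinitely many characters that are monic of degree $4g(K)-2$.
\end{enumerate}
\end{theorem}

\subsection{Basic setup}
Write $G_T=\langle x,y\mid x^2=y^3\rangle$, with meridian $\mu_T=y^{-1}x$ and longitude $\lambda_T=\mu_T^6x^{-2}$. Applying \eqref{eq:double} twice gives
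\begin{equation}\label{eq:pres}
G_K=\bigl\langle x,y,a,a'\bigm| x^2=y^3,\ \ W(a,\lambda_T)=\mu_T,\ \ W(a',\lambda_D\mu_D)=\mu_D\bigr\rangle,
\end{equation}
where $\mu_D=a$ and $\lambda_D=W(\lambda_T,a)$.

The knot $K$ is a $D$-modification of $J=D_1(\text{unknot})$. This is the twist knot with Alexander polynomial $t^2-3t+1$, that is, the figure-eight knot. By Proposition~\ref{prop:collapse}, the set $R^*=R(K)\setminus R(J)$ is a union of components of $R(K)$.

Every $\rho\in R^*$ is irreducible on $G_T$. Indeed, $\lambda_T$ lies in the second derived subgroup of $G_T$, so any reducible representation kills it. Then $\rho(\mu_T)=\rho(W(a,\lambda_T))=I$, so $\rho(G_D)$ is cyclic and $\rho\in R(J)$. In particular, $\rho(\mu_T)$ and $\rho(\mu_D)$ are noncentral for $\rho\in R^*$.

An irreducible representation of $G_T$ sends the central element $x^2=y^3$ to $-I$. So it has $\tr x=0$ and $\tr y=1$, and it sends $\lambda_T$ to $-\mu_T^6$. Conversely, these two trace conditions define a representation, which is irreducible when $\tr\mu_T\neq\pm\sqrt3$. The irreducible representations thus form a smooth open subset of $R(T)$ of dimension four, and each is determined up to conjugacy by $\tr\mu_T$.

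Let $\cC$ be the affine curve of pairs $(m,s)$ with
\[
m(m^{12}-1)(m^{13}+1)(m^{25}-1)\neq0\qquad\text{and}\qquad s^2=\frac{m^{25}-1}{m(m^{12}-1)(m^{13}+1)}.
\]
This is \eqref{eq:s} for $\ell=-m^6$, restricted to regular pairs. The right-hand side has odd degree, so $\cC$ is irreducible and has a single point at infinity over $m=\infty$.

For $(m,s)\in\cC$ and $u\in\C^*$, put $\theta=(m^{-1}-m)^{-1}$, and define $\sigma_{m,s,u}\in R(D)$ by
\[
\mu_T\mapsto\begin{pmatrix}m&0\\0&m^{-1}\end{pmatrix},\qquad
x\mapsto\begin{pmatrix}\theta&1\\-1-\theta^2&-\theta\end{pmatrix},\qquad
a\mapsto\begin{pmatrix}ms&u\\ \frac{ms^2-1}{u}&s\end{pmatrix}.
\]
By Lemma~\ref{lem:solve}, these represent every conjugacy class in $R(D)$ that is irreducible on $G_T$ and sends $(\lambda_T,\mu_T)$ to a regular pair.

Traces of words in $a$ and $\lambda_T$ do not depend on $u$. Call $(m,s)$ \emph{good} if $\sigma_{m,s,u}$ also sends $(\lambda_D\mu_D,\mu_D)$ to a regular pair. The good points form a Zariski open subset of $\cC$.

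\subsection{The top coefficient}
Let $\rho\in R^*$. Remove the column of $y$ from the Fox matrix of \eqref{eq:pres}. What remains is lower triangular. The first diagonal entry is $1+x$, and the other two are instances of $\partial W/\partial a$. The generators $x$, $y$ and $a$ are null-homologous in $E_K$, and
\[
\det(I+\rho(x))=2\qquad\text{and}\qquad\det(\rho(y)-I)=1.
\]
So \eqref{eq:wada} and Lemma~\ref{lem:fox} give
\begin{equation}\label{eq:delta}
\Delta_{K,\rho}(t)=\psi(\rho)\,t^2+c(\rho)\,t+\psi(\rho),
\end{equation}
where
\[
\psi(\rho)=2\,\omega\bigl(\rho(a),\rho(\lambda_T);1\bigr)\bigl(2-\tr\rho(\lambda_D\mu_D)\bigr).
\]
This is a conjugation-invariant regular function on $R^*$, and it depends only on $\rho|_{G_D}$. Evaluated at $\sigma_{m,s,u}$, it is the following function on $\cC$:
\begin{equation}\label{eq:psi}
\psi(m,s)=\frac{4(\ell-1)}{\ell}\bigl(s(m\ell-1)-(\ell-1)\bigr)\bigl(2-\tr\sigma_{m,s,u}(\lambda_D\mu_D)\bigr),\qquad \ell=-m^6.
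\end{equation}

\begin{lemma}\label{lem:point}
There is a good point of $\cC$ at which $\psi=1$.
\end{lemma}

\begin{proof}
Let $\cO$ be the ring obtained from $\Z[m]$ by inverting $m$, $m^{12}-1$ and $m^{13}+1$. Then $s^2\in\cO$. For $u=1$, the images of $a$ and $\lambda_T$ have entries in $\cO[s]$. Hence $\psi\in4\cO[s]$, and
\[
\bigl(\psi(m,s)-1\bigr)\bigl(\psi(m,-s)-1\bigr)=1+4h(m)\qquad\text{for some }h\in\cO.
\]

We first show that $h$ has positive degree. Extend the degree from $\Q(m)$ to $\Q(m)(s)$, so that $\deg s=-1/2$. The first factor in \eqref{eq:psi} has degree $0$ and the second has degree $13/2$. The word $\lambda_D\mu_D$ has exponent sum one in $a$, so its trace is odd in $s$. This trace is therefore zero or has non-integral degree, and so the third factor has degree at least $0$. Thus $\psi(m,s)$ and $\psi(m,-s)$ both have positive degree, and so does $h$.

Write $h=H/Q$ with $H,Q\in\Z[m]$ and $Q$ monic, so that $\deg H>\deg Q$. Fix an extension $|\cdot|$ of the $2$-adic absolute value to $\overline{\Q}\subset\C$. The polynomial $Q+4H$ has even leading coefficient, while its coefficient in degree $\deg Q$ is odd. It therefore has a root $m$ with $|m|>1$. Such an $m$ is neither a root of unity nor a root of $Q$. For one of the two choices of $s$, we get a point $(m,s)\in\cC$ with $\psi(m,s)=1$.

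It remains to see that this point is good. Let $A$ and $B$ be the images of $\mu_D$ and $\lambda_T$ under $\sigma_{m,s,1}$. Since $|s|=|m|^{-1/2}$, we have
\[
|\tr A|=|(m+1)s|=|m|^{1/2}>1.
\]
So $A$ has an eigenvalue $\kappa$ with $|\kappa|=|m|^{1/2}$, and in particular $\kappa^2\neq1$. Let $\nu$ be the eigenvalue of $W(B,A)$, the image of $\lambda_D$, on the same eigenvector. The pair to be tested has eigenvalues $(\nu\kappa,\kappa)$. If it is not regular, then one of
\[
(\nu\kappa)^2=1,\qquad\kappa(\nu\kappa)^2=-1,\qquad\kappa(\nu\kappa)^4=1
\]
holds, and so $|\nu|=|\kappa|^{-j}$ with $1\leq j\leq3/2$. In particular $\nu\neq1$, so we may apply \eqref{eq:trace} with the roles of $A$ and $B$ exchanged:
\[
(\tr B)^2=\frac{(\nu+1)^2(\nu\kappa^4-1)}{\nu(\kappa^2-1)(1+\nu\kappa^2)}.
\]
As $|\nu|<1<|\nu\kappa^2|$, the right-hand side has absolute value $|\nu|^{-1}\leq|\kappa|^{3/2}$. The left-hand side has absolute value $|m|^{12}=|\kappa|^{24}$. This contradiction shows that the point is good.
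\end{proof}

\subsection{The large components}
We now check that every component of $R^*$ passes over the point just found.

\begin{lemma}\label{lem:components}
Every component $Z$ of $R^*$ has dimension six. For each good $(m,s)$, it contains an extension of $\sigma_{m,s,1}$.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:dim} twice gives $\dim Z\geq6$. On the other hand, fixing $\tr\rho(\mu_T)$ confines $\rho|_{G_T}$ to a three-dimensional conjugacy class. By Lemma~\ref{lem:solve}, each of $\rho(a)$ and $\rho(a')$ then adds at most one dimension. So the fibers of $\tr\rho(\mu_T)$ on $R^*$ have dimension at most five. It follows that $\dim Z=6$ and that $\tr\rho(\mu_T)$ is nonconstant on $Z$.

Let $U_D\subset R(D)$ consist of the conjugates of the $\sigma_{m,s,u}$ with $(m,s)$ good. It is Zariski open in $R(D)$. It is smooth, being open in a bundle with smooth fibers over an open set of irreducible representations of $G_T$. By Lemma~\ref{lem:point} and the irreducibility of $\cC$, all but finitely many points of $\cC$ are good. So $U_D$ is connected, as it is a continuous image of
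\[
\{\text{good points}\}\times\C^*\times\SL_2\C.
\]

Let $U_K\subset R^*$ be the preimage of $U_D$. It is Zariski open, and $U_K\to U_D$ is a locally trivial bundle whose fiber is two copies of $\C^*$. Hence $U_K$ is smooth, and each of its connected components maps onto $U_D$. Since $\tr\rho(\mu_T)$ takes infinitely many values on $Z$, the set $Z\cap U_K$ is nonempty. It is therefore a connected component of $U_K$, and so it maps onto $U_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Proposition~\ref{prop:collapse}, each component of $X^{\irr}(K)$ is either a component of $X^{\irr}(J)$ or comes from a component $Z$ of $R^*$. For the figure-eight knot $J$, the set $X^{\irr}(J)$ is a single irreducible curve. As $J$ is fibered of genus one, every character on this curve is monic of degree two \cite{GKM}. By Proposition~\ref{prop:collapse}, the same holds when we regard these as characters of $K$.

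All representations in $R^*$ are irreducible. So by Lemma~\ref{lem:components}, each of the remaining components of $X^{\irr}(K)$ has dimension three, which proves (a). By Lemmas~\ref{lem:point} and~\ref{lem:components}, the regular function $\psi$ takes the value $1$ somewhere on each of them. The locus where $\psi=1$ therefore has dimension at least two in each. By \eqref{eq:delta}, every character in this locus is monic of degree $2=4g(K)-2$, which proves (b).
\end{proof}

\begin{remark}\label{rem:nonmonic}
We saw that $\psi$ has a pole on $\cC$. By Lemma~\ref{lem:components}, it is therefore nonconstant on each three-dimensional component, and a general character there is not monic. So the $\SL_2\C$ twisted Alexander polynomials do show that $K$ is not fibered. What fails is the finiteness of monic characters, on every component.
\end{remark}

\end{document}
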